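# Canard explosion in delayed equations by area contraction and continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Krupa and Touboul on canard explosion in delay equations with one slow variable. We show that every large periodic orbit near the singular cycles is attracting, because the linearized flow contracts areas along it. The number of such orbits can then change only near the canard point, where the problem is planar. No slow manifold, Melnikov integral or blow-up is used.

## Introduction

Delayed feedback and widely separated timescales occur together in models of neurons and of machining. One of the sharpest effects of this separation is canard explosion: a small cycle born in a Hopf bifurcation grows into a relaxation oscillation while a parameter moves by an exponentially small amount. It was discovered in the van der Pol equation [2]. The general planar theory rests on blow-up, and is due to Dumortier and Roussarie [3, 4] and to Krupa and Szmolyan [5].

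Campbell, Stone and Erneux [6] treated small delays by a planar reduction. The theorem for arbitrary delays is due to Krupa and Touboul [1, Theorem 2]. They construct slow manifolds by an infinite-dimensional Fenichel theorem. They glue the center manifold at the canard point to the unstable manifold of the middle slow manifold, and arrange for the attracting slow manifold to lie in the result. They then apply the planar Melnikov and blow-up theory and a contraction argument for a return map. The later theory of Avitabile et al. [7] covers more general equations but is local. We know of no other proof of the global theorem.

Our proof does not construct the large cycles. It has three steps.

1. By compactness, every large periodic orbit follows the singular cycles.
2. Areas contract along such an orbit, so it is attracting.
3. Attracting orbits persist, so they can be counted by moving the parameter to a value where there are none.

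The area criterion is Muldowney's [8]; for delay equations see [9]. Limiting the number of slow-fast cycles by proving them all stable is a familiar planar device [10], and counting by continuation is in the spirit of [11]. Lemma 4 is an argument of Tikhonov type, and Lemma 5 uses the usual covering argument for subadditive functions [12]. The planar Lemmas 2 and 3 are known in substance [2–5]. We prove them directly, using the magnification of the slow curve from [2] and the even-odd splitting from [13].

One point of the statement needs care. We count $A\ne0$, where $A$ is the criticality coefficient of [5], among the non-degeneracy conditions at the canard point. It is not listed in [1], but the Hopf cycles can be unstable without it. Remark 1 gives an example and proves what survives when $A=0$.

Section 1 contains the theorem and its proof. Section 2 checks that $A\neq0$ for the delayed van der Pol system. The appendix proves Lemma 3.

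## 1. General Theory

### 1.1 Singular cycles of the fast equation

Let $X=C([-h,0],\mathbb R^n)$ and $Z=X\times\mathbb R$. We consider
$$x'(t)=f(x_t,y(t),\mu,\varepsilon),\qquad y'(t)=\varepsilon g(x_t,y(t),\mu,\varepsilon),\tag{1}$$
where $f,g$ are smooth and $x_t\in X$ is the history of $x$. The linear delay term of [1] is absorbed in $f$. We write $z=(x_t,y)$ for the state and $\Phi^t$ for the semiflow. The *fast equation* is (1) at $\mu=\varepsilon=0$. It preserves the *height* $y$.

We use the following standard facts [14, 15]. The map $\Phi^t$ is smooth in $(z,\mu,\varepsilon)$, and $D\Phi^t$ is compact for $t\ge h$. Call a periodic orbit *attracting* if $1$ is a simple Floquet multiplier and all the others lie in the open unit disc. Such an orbit is orbitally asymptotically stable. It has a neighborhood that contains exactly one periodic orbit for all nearby parameters, and this orbit is attracting and depends smoothly on them.

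The fast equation has an S-shaped curve of equilibria
$$S=S_+\cup\{p_m\}\cup S_r\cup\{p_M\}\cup S_- ,$$
with folds $p_m$ at height $0$ and $p_M$ at height $y_M>0$. The branches $S_+,S_r,S_-$ are graphs $p_+(y),p_r(y),p_-(y)$ over $y>0$, $0<y<y_M$ and $y<y_M$. A *connection* is a non-constant fast solution that tends to a point of $\overline S_r$ as $t\to-\infty$. We spell out the hypotheses of [1], which are partly given there by a figure.

**(H1)** At each fold, $0$ is a simple characteristic root and the other roots have negative real part. The reduced equation $\xi'=f_c$, $y'=\varepsilon g_c$ on the center manifold has $\partial_\xi^2f_c\ne0$ and $\partial_yf_c\neq0$. The fold $p_m$ is a non-degenerate canard point: there $g=0$ and $\partial_\xi g_c\ne0$, the value of $g$ at the fold has non-zero $\mu$-derivative, and the number $A$ defined after (3) is not zero.

**(H2)** The points of $S_\pm$ are hyperbolic sinks, and those of $S_r$ are hyperbolic saddles with one unstable direction. We have $g<0$ on $S_+$ and $g>0$ on $S_r\cup\{p_M\}\cup S_-$.

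**(H3)** The two connections from $p_r(y)$ tend to $p_+(y)$ and $p_-(y)$. The connection from $p_m$ tends to $p_-(0)$, and the one from $p_M$ tends to $p_+(y_M)$.

Let $C_\pm(y)$ be the closure of the connection ending at $p_\pm(y)$, with $C_+(0)=\{p_m\}$ and $C_-(y_M)=\{p_M\}$. Write $S_+[a,b]$, and so on, for the closed piece of a branch between two heights. For $0\le y\le y_M$, the singular canards without and with head are
$$\Gamma_y=S_+[0,y]\cup S_r[0,y]\cup C_+(y),$$
$$\Gamma_{2y_M-y}=S_+[0,y_M]\cup S_r[0,y]\cup C_-(y)\cup S_-[y,y_M]\cup C_+(y_M).$$
Thus $\Gamma_0=\{p_m\}$, and $\Gamma_{2y_M}$ is the singular relaxation cycle. Let $K=\bigcup_s\Gamma_s$.

**Lemma 1.** *The set $K$ is compact, and $s\mapsto\Gamma_s$ is continuous in the Hausdorff metric. There is a closed neighborhood $N$ of $K$ with the following property. Take periodic solutions of (1) in $N$ with $\varepsilon>0$ and $(\mu,\varepsilon)\to0$. Around any sequence of times, a subsequence converges, uniformly on bounded intervals, to an equilibrium or a connection in $K$.*

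In particular, these periodic orbits lie in the interior of $N$.

*Proof.* Let $B$ be the set of points whose fast solution tends to a sink of $S_\pm$. It is open, the convergence is uniform on compact subsets, and $K\setminus\overline S_r\subset B$. At each height, the fast solutions that stay near a given point of $\overline S_r$ for all $t\le0$ lie on a curve, the unstable or center manifold. They therefore converge as $t\to-\infty$. So $\overline S_r$ has a small open neighborhood $U$ such that a fast solution with its whole past in $U$ is an equilibrium in $S$ or a connection.

Fix a small $\rho>0$. The points where connections first reach distance $\rho$ from $\overline S_r$ form a precompact set, by Arzelà–Ascoli. Its closure consists of points outside $\overline S_r$ with a past in $U$, so it lies in $B$. Hence $\overline K$ is a compact subset of $U\cup B$. Let $N\subset U\cup B$ be a closed neighborhood of $\overline K$ on which $f,g$ and their first derivatives are bounded.

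Consider an entire fast solution in $N$. If its backward limit set meets $B$, that set contains a sink, and by stability the solution is that sink. Otherwise its far past lies in $U$. In both cases it is an equilibrium in $S$ or a connection. In particular $\overline K=K$.

By Arzelà–Ascoli, the periodic solutions have subsequential limits of this kind. At the extrema of $y$ we have $g=0$, while $g\ne0$ on $S\setminus K$. So the limiting heights lie in $[0,y_M]$, and the limits lie in $K$.

Finally, a Hausdorff limit of sets $C_+(y_j)$, with $y_j\to y$, is a connected subset of the arc $C_+(y)\cup C_-(y)$. It contains the ends of $C_+(y)$ and avoids the open basin of $S_-$, so it equals $C_+(y)$. The same argument applies to $C_-$. ∎

### 1.2 Center manifold near the canard point

We use the center manifold theorem [15, Chapter IX] with its stable foliation [16], in the following form. There is an open neighborhood $V\subset N$ of $p_m$ and, for small $(\mu,\varepsilon)$, a locally invariant surface $W$ with a retraction $\pi:V\to W$. The surface has any prescribed finite smoothness, also in the parameters, and $\pi$ is continuous in all variables. As long as a solution $z(t)$ stays in $V$, its image $\pi z(t)$ is a solution on $W$, and
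$$|z(t)-\pi z(t)|\le Ce^{-\beta t}\operatorname{dist}(z(0),W),\tag{2}$$
with fixed $C,\beta>0$. Hence periodic orbits in $V$ lie on $W$. Also, an orbit in $V$ that is attracting within $W$ is attracting in $Z$, since (2) bounds its transverse multipliers.

Take $u=g_c$ and $y$ as coordinates on $W$. By (H1) and (H2), scaling $u,y,\varepsilon$ by positive constants gives $u'=(\varphi(u)-y)/m$, $y'=\varepsilon u$, with $\varphi=u^2+\dots$ and $m=1+\dots$. Translate $y$ so that the equilibrium is at the origin. Replace $u$ by $\hat u$, where $\hat u\,d\hat u=m(u,0)u\,du$. After a change of time by a factor close to $1$, and renaming, we obtain
$$u'=v:=\varphi(u)-y,\qquad y'=\varepsilon u\,m(u,y),\qquad \varphi(0)=0,\quad m(u,0)=1.\tag{3}$$
The functions $\varphi$ and $m$ depend on $(\mu,\varepsilon)$. Define $A=\frac12\varphi'''(0)$ at $\mu=\varepsilon=0$.

The linearization at the origin has determinant $\varepsilon$ and trace $b:=\varphi'(0)$. By (H1), $\partial_\mu b\ne0$, and we orient $\mu$ so that it is positive. We use $b$ as a parameter in place of $\mu$. The Hopf curve $b=0$ is $\mu=\mu_H(\varepsilon)=O(\varepsilon)$.

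We work in a square $Q\supset\pi(V)$ where $|\varphi''-2|\le0.1$ and $|m-1|\le0.1$. For small $\alpha>0$ put
$$\delta=9\alpha^2,\qquad Q_\alpha=\{|u|\le6\alpha,\ |y|\le\delta\},\qquad I=\{y=\delta,\ -6\alpha\le u\le0\}.$$
We assume that $|b|$ and $\sqrt\varepsilon$ are at most a small fixed multiple of $\alpha$. Off the parabola $v=0$,
$$\frac{dy}{du}=\frac{\varepsilon um}{v},\qquad \frac{dv}{du}=\varphi'(u)-\frac{\varepsilon um}{v}.\tag{4}$$
So orbits in $Q_\alpha$ are nearly horizontal where $|v|\ge\alpha^2/2$.

A solution is *trapped* if it stays in $Q_\alpha\cap\{y<\delta\}$ for all $t>0$. A *passage* is an orbit arc in $Q_\alpha$ along which $v>0$ and $u$ runs from $-2\alpha$ to $2\alpha$. It is *slow* at an end if $v\le\alpha^2/2$ there.

**Lemma 2.**

*(a) A solution starting on $I$ is trapped or makes a passage. It is trapped if it goes round the origin within $Q_\alpha$ and returns to the positive $y$-axis below height $\delta$.*

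*(b) Along a passage, $v\ge\varepsilon/4$ for $|u|\le\alpha$.*

*(c) If two passages, with parameters $(b_1,\varepsilon)$ and $(b_2,\varepsilon)$, are slow at both ends, then $|b_1-b_2|\le e^{-c/\varepsilon}$ for some $c=c(\alpha)>0$.*

*(d) If $|b|\ge3\sqrt\varepsilon$, there is no closed orbit in $Q$. No passage is slow on the right if $b\ge3\sqrt\varepsilon$, and none is slow on the left if $b\le-3\sqrt\varepsilon$.*

*Proof.* (a) While $u<0$, the height decreases and $v$ cannot turn negative. Being nearly horizontal away from the parabola, the solution reaches $u\le-2\alpha$. It then tends to the origin or crosses $u=0$ with $v>0$, inside $Q_\alpha$. Suppose it returns to the axis at a height $y_1<\delta$. The orbit and a horizontal segment at height $y_1$ then bound a positively invariant region, so it is trapped. If there is no passage and the solution does not tend to the origin, then $v$ vanishes at some $u\le2\alpha$, and the solution runs back to the axis below height $6\alpha^2$.

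(b) On the line $v=\varepsilon/4$, the slope $dv/du=\varphi'(u)-4um$ is a strictly decreasing function of $u$. So if $v<\varepsilon/4$ somewhere in $|u|\le\alpha$, then $v<\varepsilon/4$ on all of $[\alpha,2\alpha]$ or all of $[-2\alpha,-\alpha]$. There (4) gives $dv/d|u|\le-\alpha$, and $v$ would vanish.

(c) By (4),
$$dv/d|u|\ge|u|/2\quad\text{when }v\ge\varepsilon\text{ and }|u|>5|b|.\tag{5}$$
So a slow end forces $v<\varepsilon$ for $\alpha/2\le|u|\le\alpha$ on that side. For $v\ge\varepsilon/4$, the right side of the second equation in (4) has $b$-derivative $1+O(u)$ and $v$-derivative $\varepsilon u(m+vm_y)/v^2$. On $[-\alpha,\alpha]$ the difference $w=v_1-v_2$ therefore satisfies
$$\frac{dw}{du}=(b_1-b_2)e(u)+\frac{u\,k(u)}{\varepsilon}\,w,$$
where $e\ge\frac12$, $0<k\le32$, and $k\ge\frac12$ for $|u|\ge\alpha/2$. With $E(u)=\exp\big(-\varepsilon^{-1}\int_0^u sk(s)\,ds\big)$ we get
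$$\big[wE\big]_{-\alpha}^{\alpha}=(b_1-b_2)\int_{-\alpha}^{\alpha}eE\,du .$$
The left side is at most $2\varepsilon e^{-3\alpha^2/(16\varepsilon)}$ in modulus, and the integral is at least a constant times $\sqrt\varepsilon$.

(d) Let $b\ge3\sqrt\varepsilon$. The sector $\{u\ge0,\ v\ge bu/2\}$ is positively invariant in $Q$, because $(v-bu/2)'\ge u(b^2/4-\varepsilon m)>0$ on its edge. A solution that crosses the negative $y$-axis thus has $u$ increasing from then on. This excludes closed orbits. It also gives $v\ge b\alpha/2>\varepsilon$ at $u=\alpha$, so by (5) the right end is not slow. For $b\le-3\sqrt\varepsilon$, reverse the signs of $u$ and $t$. ∎

Follow the solution through $P=(0,\delta)$ forward and backward until it meets the $y$-axis again, at heights $y_f,y_b\le0$. We use the value $0$ if it tends to the origin instead, which is then a node. The function
$$D(b)=y_b-y_f$$
is continuous. The orbit of $P$ is closed if $D=0$, trapped if $D<0$, and trapped in backward time if $D>0$. By the invariance of the sector, $D$ has the sign of $b$ when $|b|\ge3\sqrt\varepsilon$.

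**Lemma 3.** *If $A<0$ and $\alpha$ is small, every closed orbit in $Q_\alpha$ is attracting.*

The proof is a computation in the plane, given in the appendix.

### 1.3 Large periodic orbits

Fix a small $\alpha$. A periodic orbit in $N$ is *small* if it lies in $V\cap\{y<\delta\}$, and *large* otherwise. Small orbits are closed orbits of (3) in $Q_\alpha$.

For $p\in S$, let $\lambda(p)$ be the largest real part of a characteristic root. Extend $\lambda$ from $S\cap K$ to a bounded continuous function on $Z$. The accumulated contraction and expansion are
$$R_+(y)=\int_0^y\frac\lambda g\big(p_+(\eta)\big)\,d\eta,\qquad R_r(y)=\int_0^y\frac\lambda g\big(p_r(\eta)\big)\,d\eta .$$
Both integrands are positive and bounded.

**Lemma 4.** *As $(\mu,\varepsilon)\to0$, each large orbit splits into finitely many consecutive loops with the following properties, which hold uniformly. A loop runs once around some $\Gamma_s$ with $s\ge\delta$, up to an error $o(1)$. It lasts a time $O(1/\varepsilon)$, and*
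$$\varepsilon\int_{\rm loop}\lambda\,dt\le R_r(\bar s)-R_+(\bar s)+o(1),\qquad \bar s=\min(s,y_M).$$
*Near $p_m$ its projection makes a passage, which is slow on the left, and also on the right if $s\le2y_M-\delta$.*

*Proof.* It suffices to argue along a subsequence of any given sequence of orbits $z$. We say that $z$ *follows* a set when its distance to it is $o(1)$. Lemma 1 describes $z$ on bounded time intervals. We now describe it over longer times.

*Outer branches.* From a point of $B$, the solution follows the fast orbit to its sink. It then follows $S_+$ down, or $S_-$ up, to the fold. Indeed, near any compact piece of $S_\pm$, some time-$T$ map of the fast equation halves the distance to the sink. The perturbation adds $o(1)$ at each step, and $g$ has a fixed sign.

*Upper fold.* In a small ball around $p_M$, $g$ is positive and bounded away from zero. A solution that comes $o(1)$-close to $p_M$ therefore leaves this ball with $y$ increasing. Meanwhile it follows $K\cap\{y\ge y_M\}=C_+(y_M)$, so it leaves along that connection.

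*Middle branch.* Suppose $z$ is at $p_r(y_0)$ in the limit, with $0<y_0<y_M$. Its height increases while it stays near $S_r$. If it does not follow $S_r$ up to $p_M$, then for some $y_1<y_M$ and every small $\eta$ it leaves the $\eta$-neighborhood of $S_r$ below height $y_1$. The limit of the exit point is not an equilibrium, so it lies on some $C_\pm(y_*)$. This connection carries $z$ close to a sink in bounded time, so it does not depend on $\eta$. Thus $z$ follows $S_r$ up to $y_*$ and then follows $C_\pm(y_*)$.

*Canard point.* Call a time an *entry* if $z\in V$, $\pi z\in I$ and $|z-\pi z|\le\delta$. By (2), $z$ then stays in $V$ as long as $\pi z$ stays in $Q_\alpha$. The limit of $z$ at an entry is a point of $K$ attracted to $p_+(\delta)$. It therefore lies in $C_+(\delta)\subset W$, so $z-\pi z=o(1)$, and $z$ follows $S_+$ down.

By periodicity $\pi z$ must return to $I$, so it is not trapped. By Lemma 2(a) it makes a passage. For $u\ge0$ the height increases along this passage, and its slope is $o(1)$ wherever $v$ is bounded away from zero. So it follows the parabola up to some height and is horizontal from there on. At $u=2\alpha$, the solution $z$ is thus near $S_r$ or near a connection to $S_-$.

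By the preceding steps, $z$ goes on to follow some $C_+(y_*)$. If it has stayed near the canard point, then $\pi z$ returns to the positive $y$-axis at a height at least $\delta$, again because it is not trapped. So in all cases $y_*\ge\delta$, and the next descent produces a new entry. Between the two entries, $z$ has run once around some $\Gamma_s$ with $s\ge\delta$. This is a loop, and the claim about the ends of its passage follows.

*Every large orbit has an entry.* If all its limit points lie in $\bigcup_{y\le\delta}C_+(y)$, it lies in $V$, hence on $W$, and being large it meets $I$. Otherwise the first three steps lead from some limit point to a descent along $S_+$ from above height $\delta$.

*Estimates.* For any $\alpha'\le\alpha$, the part $|u|\le\alpha'$ of the passage takes time $O(\alpha'/\varepsilon)$, by Lemma 2(b). On the rest of the loop, all but a bounded time is spent in any prescribed neighborhood of $S$, where $dt=dy/(\varepsilon g)$. Let $\alpha'\to0$. Since $\int dy/|g|$ converges at $p_m$, the duration is $O(1/\varepsilon)$. In the limit of $\varepsilon\int\lambda\,dt$, the branch $S_+$ contributes $-R_+(\bar s)$, the branch $S_r$ at most $R_r(\bar s)$, and $S_-$ at most $0$. ∎

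For a bounded operator $L$ on the complexification of $Z$, let $\|L\|_\wedge$ be the norm of the map $\omega\mapsto\omega(L\cdot,L\cdot)$ on bounded skew bilinear forms. It measures how much $L$ expands areas. It is submultiplicative, continuous in $L$, and at most $\|L\|^2$. If $L_1$ has rank one, then
$$\|L_1+L_2\|_\wedge\le2\|L_1\|\|L_2\|+\|L_2\|^2.\tag{6}$$

**Lemma 5.** *For each $\theta>0$ there is $C_\theta$ such that, for small $(\mu,\varepsilon)$, every periodic orbit in $N$ of period $T$ satisfies*
$$\log\|D\Phi^T\|_\wedge\le\int_0^T(\lambda+\theta)\,dt+C_\theta .$$

*Proof.* The function $F_t(z)=\log\|D\Phi^t(z)\|_\wedge-\int_0^t(\lambda+\theta)(\Phi^sz)\,ds$ is subadditive along orbits. We claim that, for the fast equation, each $z\in K$ has $F_t(z)<0$ for some $t>0$.

At an equilibrium, the exponents of the linearization are the characteristic roots together with $0$, which comes from $y$. The two largest real parts are thus $0$ and $\lambda$. If $\lambda\ne0$, the larger belongs to a simple real exponent. Split off its rank-one part and apply (6). If $\lambda=0$, use $\|L\|_\wedge\le\|L\|^2$. Either way $\|D\Phi^t\|_\wedge\le Ce^{(\lambda+\theta/2)t}$, which proves the claim at equilibria. Any other point of $K$ tends to an equilibrium, so the claim follows for it by continuity and subadditivity.

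The inequality $F_t(z)<0$ persists for nearby $z$ and small $(\mu,\varepsilon)$. Cover $K$ by finitely many such neighborhoods. By Lemma 1 they also cover the periodic orbit. We can then cut $[0,T]$ into consecutive pieces on which $F<0$ and one last piece of bounded length. ∎

### 1.4 Canard explosion

The last hypothesis of [1] is:

**(H4)** $R_+(y)>R_r(y)$ for $0<y<y_M$.

The inequality extends to $y=y_M$. Indeed, $\lambda/g\to0$ on $S_r$ at $p_M$, so $R_+-R_r$ is increasing near $y_M$. Near $p_m$, equation (3) gives $\lambda/g=\varphi'(u)/(um)=2+Au+O(u^2)$, so
$$R_+(y)-R_r(y)=-\tfrac43Ay^{3/2}+o(y^{3/2}).\tag{7}$$
Hence (H1) and (H4) imply $A<0$.

**Proposition 1.** *Assume (H1)–(H4) and fix a small $\alpha$. There is $b_0>0$ such that, for $|b|\le b_0$ and $0<3\sqrt\varepsilon\le b_0$, every large orbit is attracting. There is exactly one if $D(b)\ge0$, and it has a single loop. There is none if $D(b)<0$.*

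*Proof.* Let $c>0$ be the minimum of $R_+-R_r$ on $[\delta,y_M]$. By Lemmas 4 and 5, an orbit with $k$ loops satisfies
$$\log\|D\Phi^T\|_\wedge\le\frac k\varepsilon\Big(-\frac c2+C\theta\Big)+C_\theta .$$
This is negative if we choose first $\theta$ and then $b_0$ small. Suppose that, besides the trivial multiplier, there were another of modulus at least $1$, counting multiplicity. Then the compact operator $D\Phi^T$ would have an invariant plane on which its determinant has modulus at least $1$. Testing on a skew form that does not vanish on this plane contradicts $\|(D\Phi^T)^j\|_\wedge\to0$. So the orbit is attracting.

Now fix $\varepsilon$ and let $b$ vary. Each loop crosses a small ball around $p_+(\delta/2)$ in the hyperplane $y=\delta/2$ exactly once, transversally and near its center. So the number of loops is preserved by continuation.

Large orbits with $k$ loops have bounded periods and diameters bounded below. Any sequence of them therefore has a subsequence converging to a large orbit. That orbit is attracting, so the subsequence eventually belongs to its continuation. Hence these orbits are finite in number for each $b$. Since they lie in the interior of $N$, their number can change only when one of them becomes small. At that parameter it lies on $W$ with maximal height $\delta$, so it passes through $P$, and $D=0$.

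Near such a parameter, the return map on the positive $y$-axis is a contraction near $P$. Its fixed point lies above $P$ if $D>0$, at $P$ if $D=0$, and below $P$ if $D<0$. So the continued orbit, which has one loop, is large exactly when $D\ge0$.

Let $n_k(b)$ be the number of large orbits with $k$ loops. We have shown that $n_1-\mathbf 1_{\{D\ge0\}}$, and $n_k$ for $k\ge2$, are locally constant in $b$. At $b=-b_0$ we have $D<0$, and there is no large orbit, by Lemmas 4 and 2(d). So all these functions vanish identically. ∎

**Theorem 1** (Krupa and Touboul). *Assume (H1)–(H4). The following hold for all sufficiently small $|\mu|$ and $\varepsilon>0$.*

*(i) Equation (1) has no periodic orbit in $N$ if $\mu\le\mu_H(\varepsilon)$, and exactly one, $\Gamma(\mu,\varepsilon)$, if $\mu>\mu_H(\varepsilon)$. This orbit is attracting and depends smoothly on $(\mu,\varepsilon)$. It shrinks to the Hopf point as $\mu\downarrow\mu_H(\varepsilon)$.*

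*(ii) There is a continuous function $s=s(\mu,\varepsilon)\in[0,2y_M]$ such that the Hausdorff distance between $\Gamma(\mu,\varepsilon)$ and $\Gamma_s$ tends to $0$ as $(\mu,\varepsilon)\to0$.*

*(iii) For each small $\sigma>0$ there are $c,\mu_1>0$ such that, for small $\varepsilon$, there is an interval $[\mu_-,\mu_+]$ of length at most $e^{-c/\varepsilon}$ with*
$$s<\sigma\ \text{ for }\mu_H<\mu<\mu_-,\qquad s>2y_M-\sigma\ \text{ for }\mu_+<\mu\le\mu_1 .$$
*Moreover $\mu_H<\mu_-\le\mu_+\le C\sqrt\varepsilon$, with $C$ independent of $\sigma$.*

Thus the family runs from Hopf cycles, through canards without head and then canards with head, to relaxation cycles. All of the range $\sigma\le s\le2y_M-\sigma$ is crossed within the exponentially small interval.

*Proof.* (i) Fix $\alpha$ so that Lemma 3 applies. All closed orbits in $Q_\alpha$ are attracting and surround the origin, which is the only equilibrium and is not a saddle. By the Poincaré–Bendixson theorem, a non-closed orbit that stays in $Q_\alpha$ for $t\le0$ tends to the origin as $t\to-\infty$. This forces $b\ge0$, and leaves no room for a closed orbit between it and the origin.

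Apply this to the orbit of $P$ when $D>0$, and to the orbits just inside any closed orbit in $Q_\alpha$. With Proposition 1, it shows that $N$ contains at most one periodic orbit, and none if $b<0$. There is none for $b=0$ either, since it would persist to $b<0$.

Let $b>0$. If $D\ge0$, there is a large orbit. If $D<0$, the orbit of $P$ is trapped and the origin is a source, so it tends to a small orbit. The unique periodic orbit is attracting, hence smooth in the parameters.

At $b=0$, the orbit of $P$ spirals into the origin. For small $b>0$ it follows this spiral for many turns, and each turn confines it. So its limit cycle shrinks to the origin as $b\downarrow0$.

(ii) The sets $\Gamma_s$ form an arc in the space of compact subsets of $Z$. By Tietze's theorem, $\Gamma_s\mapsto s$ extends to a continuous function on that space with values in $[0,2y_M]$. Let $s(\mu,\varepsilon)$ be its value at $\Gamma(\mu,\varepsilon)$. Apply Lemma 4 and Proposition 1 with $\alpha$ arbitrarily small, noting that small orbits are $O(\alpha)$-close to $\Gamma_0$. They show that $\Gamma(\mu,\varepsilon)$ approaches the arc as $(\mu,\varepsilon)\to0$, which gives (ii).

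(iii) Choose $\alpha$ with $\delta=\sigma/2$, and take $\mu_1$ and $\varepsilon$ small. Let $\Lambda$ be the set of $b$ in this range for which $\sigma\le s\le2y_M-\sigma$. By Lemma 4, each corresponding orbit has a passage that is slow at both ends. By Lemma 2(c) and (d), $\Lambda$ has exponentially small diameter and lies below $3\sqrt\varepsilon$.

For $b$ near $0$ we have $s<\sigma$, by (i). For $b\ge3\sqrt\varepsilon$ the orbit is not contained in $V$, by Lemma 2(d), so $s>\sigma$ and hence $s>2y_M-\sigma$. Since $s$ is continuous, $\Lambda$ is non-empty, and its convex hull gives the required interval. ∎

**Remark 1.** The condition $A\ne0$ cannot be dropped. The system
$$x'=x^2+\varepsilon x^3-x^5-y,\qquad y'=\varepsilon(x-\mu)$$
satisfies all the other hypotheses, including (H4), since $\lambda/g=2-5x^3$. Its Hopf bifurcation at $\mu=0$ is subcritical for every $\varepsilon>0$, because the cubic coefficient is positive. So its Hopf cycles are unstable.

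The condition is needed only for Lemma 3. If $A=0$, Proposition 1 still shows, for every small $\delta$, that the large cycles are stable, unique and smooth. Lemma 2(c) still confines the canards to an exponentially small interval.

These cycles also remain connected to the Hopf point. Let $D(\eta,b)$ be the function $D$ for the point $(0,\eta)$ when $0<\eta\le\delta$, and put $D(\eta,b)=D(\delta,b)+\delta-\eta$ for $\eta>\delta$. By Proposition 1, its zeros parametrize the periodic orbits in $N$ continuously. It is negative for $b=-b_0$ and for large $\eta$, and it changes sign exactly once on $b=b_0$. By planar separation, its zero set contains a connected set running from that zero to $\eta=0$. Cycles can shrink to the equilibrium only at $b=0$.

## 2. Application to the delayed van der Pol system

The example in [1] is
$$x'=x-\frac{x^3}3+y+J\big(x-x(t-\tau)\big),\qquad y'=\varepsilon(a-x),$$
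with $J\ge0$ and $\kappa:=1-J\tau>0$. We check that the condition $A\ne0$ imposes no restriction here.

Put $u=1-x$. At $a=1$ we have $g=u$, and the height above the canard point is $u^2-u^3/3$. The characteristic equation $\lambda=2u-u^2+J(1-e^{-\lambda\tau})$ gives
$$\frac\lambda g=\frac2\kappa-\Big(\frac1\kappa+\frac{2J\tau^2}{\kappa^3}\Big)u+O(u^2).$$
Comparison with (7) shows that $A<0$. So Theorem 1 applies whenever the remaining hypotheses hold. They are examined in [1], partly numerically.

## 3. Discussion

The delay enters the proof only through standard facts: compactness of bounded solutions, spectral decomposition, Floquet theory and local invariant manifolds. The area estimate uses only the real part of the leading root, so complex roots on the outer branches need no special treatment. The argument also excludes all other periodic orbits in $N$, including those with several loops. We have not addressed the smoothness of the cycles in the limit $\varepsilon\to0$, which is a separate result [1, Proposition 2].

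## Appendix A. Stability of the small cycles

*Proof of Lemma 3.* Suppose that closed orbits of (3) with non-negative divergence integral shrink to the origin, with $(b,\varepsilon)\to0$. By Lemma 2(d), $|b|<3\sqrt\varepsilon$. Let $\ell=\max|u|$ on the orbit.

Each orbit consists of an upper and a lower arc joining two points of the parabola. It also consists of two graphs $u=u_+(y)$ and $u=-u_-(y)$, with $u_\pm\ge0$. By (4), $|dy/du|\le2\sqrt\varepsilon$ where $|v|\ge\ell\sqrt\varepsilon$. Hence $y=O(\ell^2+\ell\sqrt\varepsilon)$, and $y^2=o(\ell^2)$.

The divergence is $\varphi'(u)+\varepsilon um_y$. By Green's formula,
$$\oint(\operatorname{div}-b)\,dt=\frac1\varepsilon\oint\Big(\frac{\varphi'(u)-b}{um}+\frac{\varepsilon m_y}m\Big)dy=\frac{A+o(1)}\varepsilon\oint u\,dy=(A+o(1))\oint u^2dt .$$
Writing $\langle\cdot\rangle$ for the time average, we obtain $\langle\operatorname{div}\rangle=b-|A|\langle u^2\rangle+o(\ell^2)$.

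To find $b$, write $\varepsilon\,d(u^2)/dy=2G$ with $G=(\varphi(u)-y)/m$, and split $G$ into its even and odd parts in $u$. Since $m=1+O(y)$ and $y^2=o(\ell^2)$, the odd part is
$$G_o=u\big((1+o(1))b+\tfrac13Au^2+o(\ell^2)\big).$$
The even part has derivative $1+o(1)$ with respect to $u^2$. So $w=u_+^2-u_-^2$ satisfies
$$\varepsilon\,\frac{dw}{dy}=2k(y)w+2G_o(u_+,y)+2G_o(u_-,y),\qquad k=1+o(1).$$
It vanishes at the bottom and the top of the orbit. Multiply by $E=\exp\big(-2\varepsilon^{-1}\int k\,dy\big)$ and integrate. This gives $b=\frac13|A|\,[u^2]+o(\ell^2)$, where $[\cdot]$ is the average over the orbit with weight $E\,|u|\,|dy|$.

For a contradiction it now suffices to show that $[u^2]\le3\langle u^2\rangle-c\ell^2$, with $c>0$, along a subsequence.

*Case 1: $\ell/\sqrt\varepsilon\to r<\infty$.* Then $b=O(\varepsilon)$. Put $u=\ell\tilde u$ and $v=\ell\sqrt\varepsilon\,\tilde v$, and use the time $\sqrt\varepsilon\,t$. The system converges to $\tilde u'=\tilde v$, $\tilde v'=\tilde u(2r\tilde v-1)$, and the orbit converges to the closed orbit
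$$\frac{\tilde u^2}2+\int_0^{\tilde v}\frac{s\,ds}{1-2rs}=\frac12 .$$
On each quarter of this curve, the speed $|\tilde v|$ strictly decreases as $|\tilde u|$ goes from $0$ to $1$. So $\langle\tilde u^2\rangle>1/3$ in the limit, while $[\tilde u^2]\le1$.

*Case 2: $\ell/\sqrt\varepsilon\to\infty$.* Put $u=\ell\tilde u$ and $y=\ell^2\tilde y$. The slope $d\tilde y/d\tilde u$ tends to $0$ away from the parabola $\tilde y=\tilde u^2$. The upper arc rises from both ends toward $u=0$, so it tends to the segment $\tilde y=1$, $|\tilde u|\le1$. On the lower arc $v$ vanishes at both ends, so (5) gives $v<\varepsilon$ for $|u|>5|b|$. This arc therefore tends to the parabola.

The weight $E$ decays in $\tilde y$ at a rate asymptotic to $2\ell^2/\varepsilon\to\infty$. It thus concentrates at the bottom of the parabola, and $[u^2]=o(\ell^2)$.

Where $|u|\ge\ell/3$ we have $|y'|\ge\varepsilon\ell/4$. Elsewhere $|u'|\ge\varepsilon/4$; on the lower arc this is Lemma 2(b) with $\alpha=\ell/3$. So the period is $O(\ell/\varepsilon)$. Since $\oint u^2dt\sim\varepsilon^{-1}\oint u\,dy\sim4\ell^3/(3\varepsilon)$, the average $\langle u^2\rangle$ is at least a positive constant times $\ell^2$. ∎

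## References

1. M. Krupa, J. D. Touboul, *Canard explosion in delayed equations with multiple timescales*, arXiv:1407.7703.
2. E. Benoît, J.-L. Callot, F. Diener, M. Diener, *Chasse au canard*, Collect. Math. 31–32 (1981).
3. F. Dumortier, R. Roussarie, *Canard cycles and center manifolds*, Mem. Amer. Math. Soc. 121 (1996).
4. F. Dumortier, R. Roussarie, *Birth of canard cycles*, Discrete Contin. Dyn. Syst. Ser. S 2 (2009).
5. M. Krupa, P. Szmolyan, *Relaxation oscillation and canard explosion*, J. Differential Equations 174 (2001).
6. S. A. Campbell, E. Stone, T. Erneux, *Delay induced canards in a model of high speed machining*, Dyn. Syst. 24 (2009).
7. D. Avitabile, M. Desroches, R. Veltz, M. Wechselberger, *Local theory for spatio-temporal canards and delayed bifurcations*, arXiv:1912.06205.
8. J. S. Muldowney, *Compound matrices and ordinary differential equations*, Rocky Mountain J. Math. 20 (1990).
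9. J. Mallet-Paret, R. D. Nussbaum, *Tensor products, positive linear operators, and delay-differential equations*, arXiv:1210.0919.
10. P. De Maesschalck, F. Dumortier, R. Roussarie, *Cyclicity of common slow-fast cycles*, Indag. Math. 22 (2011).
11. J. Mallet-Paret, J. A. Yorke, *Snakes: oriented families of periodic orbits, their sources, sinks, and continuation*, J. Differential Equations 43 (1982).
12. S. J. Schreiber, *On growth rates of subadditive functions for semiflows*, J. Differential Equations 148 (1998).
13. A. Lins, W. de Melo, C. C. Pugh, *On Liénard's equation*, Lecture Notes in Math. 597, Springer, 1977.
14. J. K. Hale, S. M. Verduyn Lunel, *Introduction to Functional Differential Equations*, Springer, 1993.
15. O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel, H.-O. Walther, *Delay Equations*, Springer, 1995.
16. X.-Y. Chen, J. K. Hale, B. Tan, *Invariant foliations for $C^1$ semigroups in Banach spaces*, J. Differential Equations 139 (1997).
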